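\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}

\title[Non-uniqueness for a space time nonlocal Darcy law]{Non-uniqueness of energy solutions to a continuity equation with space time nonlocal Darcy law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
\[
\pa_t u=\Div(u\na p),\qquad \pa_t p=-(-\Delta)^s p+u^\beta
\]
in dimension $d\ge2$, for $\frac12<s<1$ and $\beta>\frac{2d}{d+2s}$. We prove that weak solutions satisfying the energy inequality are not unique, however short the time interval. There is no forcing, and the initial data with a continuum of solutions are dense among radial data of finite energy. For $s>\frac12$ this answers in the negative a question of Caffarelli, Gualdani and Zamponi. The proof builds a chain reaction through infinitely many scales, using an interior estimate for radial solutions and Brouwer's fixed point theorem.
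\end{abstract}

\maketitle

\section{Introduction}

This paper is about the uniqueness problem for the system
\begin{equation}\label{sys}
\begin{cases}
\pa_t u=\Div(u\na p),\\
\pa_t p=-(-\Delta)^s p+u^\beta,
\end{cases}
\qquad x\in\R^d,\ t>0.
\end{equation}
The density $u\ge0$ is carried by the velocity $v=-\na p$. The pressure $p\ge0$ is produced at the rate $u^\beta$ and spreads by fractional diffusion. We assume throughout that
\begin{equation}\label{range}
d\ge2,\qquad \frac12<s<1,\qquad \beta>\frac{2d}{d+2s}.
\end{equation}
The last condition implies $\beta>1$. It holds for $\beta\ge2$ in every dimension, and for $\beta>1/s$ in the plane.

System \eqref{sys} was introduced by Caffarelli, Gualdani and Zamponi \cite{CGZ} as a fully parabolic counterpart of the porous medium equations with nonlocal pressure of \cite{CV11,CSV13,BIK15}. They constructed global weak solutions for $d=2$ and $1/\beta<s<1$. They singled out uniqueness as an important open question, and expected it to hold at least for short times. To our knowledge the only published progress is the weak-strong uniqueness theorem of Daus, Gualdani and Zamponi \cite{DGZ}, for $d=3$, $\beta=2$ and $s\ge3/4$. It requires one of the two solutions to be regular.

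The natural class of solutions is determined by the energy
\[
H[u,p]=\int_{\R^d}\Big(\frac{u^\beta}{\beta-1}+\frac12|\na p|^2\Big)dx .
\]
Let $\cX=(L^1\cap L^\beta)(\R^d)\times(L^1\cap H^1)(\R^d)$. An \emph{energy solution} with datum $(u_{in},p_{in})\in\cX$ is a nonnegative pair with $(u,p)\in L^\infty(0,T;\cX)$ and $p\in L^2(0,T;H^{1+s})$ for all $T>0$, which solves the Cauchy problem for \eqref{sys} in the sense of distributions and satisfies
\begin{equation}\label{EI}
H[u(t),p(t)]+\int_0^t\|(-\Delta)^{s/2}\na p\|_{L^2}^2\,dt'\le H[u_{in},p_{in}]\qquad\text{for a.e. }t>0.
\end{equation}
By \eqref{range} and Sobolev's embedding, $u\na p\in L^2(0,T;L^1)$. Hence the flux makes sense and mass is conserved. We always use the representatives that are weakly continuous in time.

Our main result is the following.

\begin{theo}\label{main}
Assume \eqref{range}. Every nonnegative radial pair in $\cX$ can be approximated arbitrarily well in $\cX$ by nonnegative radial data $(u_{in},p_{in})$, compactly supported and smooth outside the origin, with the following property. For every $T>0$ there is a continuum of global radial energy solutions with datum $(u_{in},p_{in})$, no two of which coincide on $(0,T)$.

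These solutions satisfy the local energy inequality \eqref{LEI} with $P=0$. If $d=2$ and $s\beta>1$, they also satisfy $u\in L^{\beta+1}((0,T)\times\R^2)$ and have all the other properties listed in \cite[Theorem 1]{CGZ}.
\end{theo}

In particular the datum can be arbitrarily small in $\cX$. All the solutions are limits of smooth solutions of one regularized system, whose data converge strongly in $\cX$.

To explain the proof, note that \eqref{sys} is invariant under
\begin{equation}\label{scal}
u\mapsto r^{\frac{4s-2}{\beta}}u(r^{2s}t,rx),\qquad p\mapsto r^{2s-2}p(r^{2s}t,rx).
\end{equation}
A copy of a fixed configuration at scale $r$ has energy proportional to $r^{d+2-4s}$, and this exponent is positive. So we can afford infinitely many copies at scales $r_n=\lambda^n$. Each consists of a thin ring of fluid of radius $r_n$ and a narrow, very deep well of the pressure at radius $2r_n$, which we call a trap.

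Left alone, the rings hardly move, and diffusion erases every trap before any fluid reaches it. Suppose instead that ring $n+1$ falls into its trap. It is squeezed, and since $\beta>1$ the integral $\iint u^\beta$ becomes large although the mass is small. The pressure so produced reaches ring $n$ through the algebraic tail of the fractional heat kernel, and pushes that ring into its own trap. Thus there is one solution in which no ring falls, and another in which they all do.

We have no regularity for the solution inside a trap, and two devices make up for this. The first is an interior estimate (Proposition \ref{interior}). For radial solutions and $s>1/2$, the local energy is controlled by $\iint u^\beta$ and by the local size of the free pressure, however large the energy is elsewhere. Outside the traps a small mass therefore moves almost as a passive tracer. The second device deals with the lack of sharp bounds on what a trap produces. We only prove that a trap of full strength would produce too much, and then use Brouwer's theorem to adjust all the strengths at once.

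Theorem \ref{main} is an analogue of the non-uniqueness of Leray--Hopf solutions of the Navier--Stokes equations. For those equations, the approach of Jia and \v Sver\'ak \cite{JS} through unstable self-similar solutions was carried out with a force in \cite{ABC}, and without force, by a computer-assisted proof, in \cite{HWY}. We use no self-similar profile and no spectral information. The general idea of a chain of devices at geometric scales, each activating the next, is not ours. It appears in Tao's blow-up construction \cite{Tao}, and as a source of non-uniqueness in \cite{Pal,CP,Choi,HQSZ}. Those works concern incompressible flows and their models, and the devices and estimates used here are different. Our compactness proof relies on the identity obtained by pairing the two equations, which comes from \cite{CGZ}.

The restriction $s>1/2$ is essential to the method. It makes radial velocities bounded away from the origin, and it makes the energy flux sublinear in Proposition \ref{interior}. We prove nothing for $s\le1/2$; in the range of \cite{CGZ} this case occurs only when $\beta>2$. Our data are singular at one point, and uniqueness for smooth data is not settled here.

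Section \ref{sec2} contains the approximation scheme, the interior estimate and the construction of a trap. Theorem \ref{main} is proved in Section \ref{sec3}.

\section{Some technical results}\label{sec2}

We write $\cL=(-\Delta)^s$ and $\|F\|_{\dot H^s}=\|\cL^{1/2}F\|_{L^2}$, and we identify a radial vector field with its radial component. The letters $\kappa$ (large) and $\theta$ (small) denote positive \emph{exponents} that depend only on $d,s,\beta$ and may change from line to line. The letters $C,c$ denote multiplicative constants. We fix an even function $\zeta\in C_c^\infty(-2,2)$, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-1,1]$.

The kernel $G_t$ of $e^{-t\cL}$ is comparable to $t(|x|+t^{1/2s})^{-d-2s}$, see \cite{BG}. Moreover $\na G_t(x)=-2\pi x\,\Gamma_t(|x|)$, where $\Gamma_t$ is the same kernel in dimension $d+2$, see \cite{BJ}. Iterating this formula and using scaling, we get
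\begin{gather}
|\na^jG_t(x)|+t|\na^j\pa_tG_t(x)|\le C_j\,t\,(|x|+t^{1/2s})^{-d-2s-j},\label{G1}\\
\Gamma_t>0,\qquad \Gamma_t(|x|)\ge c\,t\,|x|^{-d-2s-2}\quad\text{for }|x|\ge t^{1/2s}.\label{G2}
\end{gather}
With the weight $\varpi(x)=(1+|x|)^{-d-2s}$, it follows that
\begin{equation}\label{G3}
G_t*\varpi\le C\varpi\qquad\text{for }0<t\le1.
\end{equation}

\subsection{Radial solutions}
The first lemma is a known inequality of Strauss type, compare \cite{CO}.

\begin{lemma}\label{radial}
Let $F$ be a radial function or vector field, and let $1/2<\sigma\le1$. Then
\[
\sup_{|x|\ge\delta}|F(x)|\le C\delta^{-\frac{d-1}2}\|F\|_{L^2}^{1-\frac1{2\sigma}}\|F\|_{\dot H^\sigma}^{\frac1{2\sigma}} .
\]
\end{lemma}

\begin{proof}
Each Littlewood--Paley piece $F_j$ is radial. Integrating $\pa_r|F_j|^2$ from $|x|$ to infinity gives
\[
|x|^{d-1}|F_j(x)|^2\le C\|F_j\|_{L^2}\|\na F_j\|_{L^2}\le C2^j\|F_j\|_{L^2}^2 .
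\]
Now sum over $j$, using the $L^2$ norm for low frequencies and the $\dot H^\sigma$ norm for high ones.
\end{proof}

So the velocity of a radial energy solution is continuous outside the origin for a.e.\ $t$. This allows us to use barriers.

\begin{lemma}\label{barrier}
Let $(u,p)$ be a radial energy solution and let $R:[0,T]\to(0,\infty)$ be absolutely continuous. Suppose that for some $C_0,\eta_0>0$,
\[
v(t,r)\le \dot R(t)+C_0|r-R(t)|\qquad\text{for a.e. $t$ and }|r-R(t)|\le\eta_0 .
\]
Then $\int_{B_{R(t)}}u(t)\,dx$ is nondecreasing. If instead $v\ge\dot R-C_0|r-R|$, it is nonincreasing.
\end{lemma}

\begin{proof}
Let $\phi=\zeta(1+(|x|-R(t))_+/\eta)$ with $\eta$ small. In the first case
\[
\frac d{dt}\int u\phi=\int u\,\pa_r\phi\,(v-\dot R)\ge-CC_0\int_{R\le|x|\le R+\eta}u .
\]
The right side tends to zero uniformly as $\eta\to0$, because $u\in L^\infty(0,T;L^\beta)$. The second case is symmetric.
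\end{proof}

\subsection{Approximation and compactness}
Let $J=J_\nu$ denote convolution with a standard nonnegative radial mollifier supported in $B_\nu$. For nonnegative radial data in $C_c^\infty$ we consider
\begin{equation}\label{reg}
\pa_tu=\Div(u\na Jp)+\nu\Delta u,\qquad \pa_tp+\cL p=J(u^\beta).
\end{equation}
The contraction principle in $(L^1\cap L^\infty)\times H^1$ gives a unique local solution, which depends continuously on the data. It is nonnegative and radial, conserves mass, and satisfies
\begin{equation}\label{regE}
\frac d{dt}H[u,p]+\|\na p\|_{\dot H^s}^2+\frac{4\nu}\beta\|\na u^{\beta/2}\|_{L^2}^2=0 .
\end{equation}
Hence $\na Jp$ and its derivatives stay bounded, $\|u\|_{L^\infty}$ grows at most exponentially, and the solution is global.

We need a local form of the energy inequality. Write $p=P+q$, where $P$ is a smooth radial solution of $\pa_tP+\cL P=0$, and put
\[
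w=-\na q,\qquad e=\frac{u^\beta}{\beta-1}+\frac{|w|^2}2 .
\]
For a cutoff $\psi$ we have $\langle\psi^2w,\cL w\rangle=\|\psi w\|_{\dot H^s}^2-\mathcal C_\psi(w)$, where
\[
\mathcal C_\psi(w)=c_{d,s}\iint\frac{(\psi(x)-\psi(y))^2}{|x-y|^{d+2s}}\,w(x)\cdot w(y)\,dx\,dy .
\]
The \emph{local energy inequality} is the statement that, for a.e.\ $\tau>0$,
\begin{multline}\label{LEI}
\int\psi^2e\,dx\Big|_{t=0}^{t=\tau}+\int_0^\tau\|\psi w\|_{\dot H^s}^2dt\le\int_0^\tau\mathcal C_\psi(w)\,dt\\
+\int_0^\tau\!\!\int\Big(e\,\pa_t\psi^2+\psi^2u^\beta\Delta P+\frac{u^\beta}{\beta-1}(\beta w-\na P)\cdot\na\psi^2\Big)dx\,dt
\end{multline}
for every smooth radial $\psi(t,x)$ with compact support and with $\na\psi=0$ near $x=0$.

A radial energy solution is called \emph{admissible} if $p_{in}\in H^k$ for all $k$ and \eqref{LEI} holds with $P=G_t*p_{in}$. For admissible solutions $P$ always denotes this free pressure, so that
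\begin{equation}\label{duh}
q(t)=\int_0^tG_{t-t'}*u^\beta(t')\,dt' .
\end{equation}

We use the following identity several times. If $\pa_t\tilde u+\Div\mathfrak m=0$ and $\pa_t\tilde p+\cL\tilde p=S$, and all functions are smooth in $x$, then
\begin{equation}\label{pair}
\int_{t_0}^{t_1}\!\!\int\phi\,\tilde uS=\int\phi\,\tilde u\tilde p\,\Big|_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int\big(\phi\,\tilde u\cL\tilde p-\pa_t\phi\,\tilde u\tilde p-\mathfrak m\cdot\na(\phi\tilde p)\big).
\end{equation}

\begin{prop}\label{compact}
Let $(u_j,p_j)$ solve \eqref{reg} with $\nu_j\to0$ and with data converging in $\cX$. Along a subsequence, $(u_j,p_j)$ converges to a radial energy solution $(u,p)$ with the limiting datum, and
\[
u_j^\beta\to u^\beta\quad\text{in }L^1_{loc}([0,\infty)\times\R^d).
\]
The limit satisfies \eqref{LEI} with $P=0$. If the initial pressures converge in every $H^k$, the limit is admissible.
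\end{prop}

\begin{proof}
We work on a finite interval $(0,T)$ and pass to subsequences freely. The letter $D$ stands for any compact annulus that does not contain the origin.

\emph{Step 1: the pressure.} By \eqref{regE}, $(u_j,p_j)$ is bounded in $L^\infty(\cX)$, $p_j$ in $L^2(H^{1+s})$, and $\pa_tp_j$ in $L^2(L^1+L^2)$. The Aubin--Lions lemma \cite{Sim} gives $p_j\to p$ in $L^2(H^\sigma_{loc})$ for all $\sigma<1+s$. Therefore $\cL p_j\to\cL p$ in $L^2_{loc}$. Also $\na p_j$ and $\na Jp_j$ converge to $\na p$ in $L^2(L^{\beta/(\beta-1)}_{loc})$ by \eqref{range}, and in $L^2(L^\infty(D))$ by Lemma \ref{radial}. Since $u_j\rightharpoonup u$ weakly-$*$ in $L^\infty(L^\beta)$, the first equation passes to the limit.

\emph{Step 2: the density.} By \eqref{regE} and the Cauchy--Schwarz inequality,
\begin{equation}\label{nugrad}
\nu_j\|\na u_j^\beta\|_{L^2(L^1)}\le C\nu_j^{1/2}.
\end{equation}
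Let $\tilde u_j=Ju_j$ and $S_j=J(u_j^\beta)$, so that $S_j\ge\tilde u_j^\beta$ by Jensen's inequality. From \eqref{nugrad} and $|a-b|^\beta\le|a^\beta-b^\beta|$ we see that $\tilde u_j-u_j$ and $\nu_j\na\tilde u_j$ tend to zero in $L^2(L^\beta)$, and that $S_j-u_j^\beta$ and $S_j-\tilde u_j^\beta$ tend to zero in $L^1$.

Apply \eqref{pair} to $\tilde u_j$ and $p_j$, with $0\le\phi\in C_c^\infty((0,T)\times(\R^d\setminus\{0\}))$. The flux is $\mathfrak m_j=-J(u_j\na Jp_j)-\nu_j\na\tilde u_j$, and it converges weakly to $uv$ in $L^2(L^\beta(D))$. The term $\phi\tilde u_j\cL p_j$ can be absorbed by Young's inequality, and the other terms are bounded. So $\iint\phi\tilde u_j^{\beta+1}\le C$. Let $S$ be the local weak limit of $\tilde u_j^\beta$ in $L^{(\beta+1)/\beta}$. Then $\pa_tp+\cL p=S$ outside the origin.

By Step 1, the right side of \eqref{pair} converges to the same expression for $(u,p)$ and $\mathfrak m=uv$. Mollifying the limit equations in $x$ and using \eqref{pair} again, we find that this expression equals $\iint\phi uS$. Thus $\limsup\iint\phi\tilde u_j^{\beta+1}\le\iint\phi uS$, and
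\[
\limsup\iint\phi|\tilde u_j-u|^{\beta+1}\le\limsup\iint\phi(\tilde u_j^\beta-u^\beta)(\tilde u_j-u)\le0 .
\]
There is no concentration near $t=0$ or $t=T$, because $u_j^\beta$ is bounded in $L^\infty(L^1)$. There is none at the origin either: testing the pressure equation with $\zeta(|x|/\eta)$ gives $\int_0^T\!\int_{B_\eta}S_j\le C\eta^{d/2}$. Hence $u_j^\beta\to u^\beta$ in $L^1_{loc}$, and also in $L^2(L^1_{loc})$. The second equation passes to the limit, and \eqref{EI} follows by lower semicontinuity.

\emph{Step 3: the local inequality.} Let $P_j$ be zero or the free pressure, according to the case, and drop the index $j$. Multiply the first equation in \eqref{reg} by $\frac\beta{\beta-1}\psi^2u^{\beta-1}$, and the equation $\pa_tw+\cL w=-J\na u^\beta$ by $\psi^2w$. Adding the results, we get \eqref{LEI} with $JP$ and $Jw$ in place of $P$ and $w$ in the last two terms, and with the extra terms
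\[
\frac\nu{\beta-1}\iint u^\beta\Delta\psi^2+\iint\na u^\beta\cdot\big(\psi^2Jw-J(\psi^2w)\big)
\]
on the right. The first is $O(\nu)$. The second integrand is supported in an annulus $D$, so its integral is at most $C\nu\|\na u^\beta\|_{L^2(L^1)}\|w\|_{L^2(L^\infty(D))}$ for a slightly larger $D$. This tends to zero by \eqref{nugrad}. The remaining terms on the right converge by Steps 1 and 2, and those on the left are lower semicontinuous.
\end{proof}

\subsection{An interior estimate}
A \emph{box} is a set $\cB=[t_0,t_1]\times\{R_0\le|x|\le R_1\}$ with $0\le t_0<t_1\le1$ and $0\le R_0<R_1\le5$. For $\rho>0$ we put
\[
\Omega^\rho=\{R_0-\rho\le|x|\le R_1+\rho\},\qquad \cB^\rho=[(t_0-\rho)_+,t_1]\times\Omega^\rho .
\]

\begin{prop}\label{interior}
Let $(u,p)$ be admissible, $\Lambda\ge2$, $K\ge1$ and $\delta=1/\Lambda$. Let $\cB$ be a box with $R_0=0$ or $R_0\ge2\delta$. Assume that
\[
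\int_0^{t_1}\!\!\int u^\beta\varpi+\int_{B_6}u_{in}^\beta\le\Lambda,\qquad |\na P|+|\na^2P|\le K\quad\text{in }\cB^\delta .
\]
\begin{enumerate}
\item[(i)] Let $\chi$ be a radial cutoff, equal to $1$ on $\Omega^{\delta/8}$ and supported in $\Omega^{\delta/4}$, with $|\na^k\chi|\le C_k\Lambda^k$. Then
\[
\|\chi q\|_{L^\infty(t_0,t_1;H^1)}^2+\|\chi q\|_{L^2(t_0,t_1;H^{1+s})}^2\le CK\Lambda^\kappa .
\]
\item[(ii)] If in addition $\int_{B_6}u(t)\le2m$ for $t\le t_1$, where $m\le1$, then
\[
\iint_\cB u^\beta\le Cm^\theta(K\Lambda)^\kappa .
\]
\end{enumerate}
\end{prop}

It will be important that (i) is linear in $K$, and that the total energy appears in neither bound.

\begin{proof}
By \eqref{G3} and \eqref{duh},
\begin{equation}\label{qL1}
\int q(t)\varpi\le C\Lambda\qquad\text{for }t\le t_1 .
\end{equation}

(i) Let $E(\rho)$ be the essential supremum of the integrals of $e$ over the time slices of $\cB^\rho$. It is finite. Take $\delta/4\le\rho<\rho'\le\delta$, and set $h=\rho'-\rho$ and $E'=E(\rho')$. Note that $\Lambda\le1/h$. Choose $0\le\psi\le1$ equal to $1$ on $\cB^\rho$, vanishing outside $\cB^{\rho+h/2}$ for $t\le t_1$, and with first derivatives bounded by $C/h$. Then $\na\psi=0$ in $B_{\delta/4}$. Let
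\[
\cA=\operatorname*{ess\,sup}_{t\le t_1}\int\psi^2e+\int_0^{t_1}\|\psi w\|_{\dot H^s}^2 .
\]
We estimate $\cA$ by means of \eqref{LEI}. Since $w(0)=0$, the initial term, the term $u^\beta\pa_t\psi^2$ and the terms containing $P$ are bounded by $CKh^{-\kappa}$. Three terms remain.

\emph{The flux.} By Lemma \ref{radial}, the norm of $\psi w$ in $L^{4s}(0,t_1;L^\infty(|x|\ge\delta/4))$ is at most $Ch^{-\kappa}\cA^{1/2}$. The function $t\mapsto\int_{\operatorname{supp}\psi(t)}u^\beta$ has $L^1$ norm at most $C\Lambda$ and $L^\infty$ norm at most $CE'$. By H\"older's inequality,
\[
\iint u^\beta|w||\na\psi^2|\le Ch^{-\kappa}\cA^{1/2}(E')^{\frac1{4s}} .
\]
The total power of the energy here is $\frac12+\frac1{4s}$, which is less than $1$.

\emph{The time derivative.} Let $0<\eta\le h/4$. By \eqref{qL1}, $\psi w=q\na\psi-\na(\psi q)$ has norm at most $Ch^{-2}$ in $H^{-d-1}$. Interpolation gives $\|\psi w\|_{L^2}\le\eta\|\psi w\|_{\dot H^s}+C\eta^{-\kappa}$, and so
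\[
\iint|w|^2|\pa_t\psi^2|\le Ch^{-1}(E')^{1/2}\big(\eta\cA^{1/2}+\eta^{-\kappa}\big).
\]

\emph{The commutator.} Split the kernel of $\mathcal C_\psi$ with the cutoff $\zeta(2|x-y|/\eta)$. The near part only involves points of $\cB^{\rho'}$, and by Schur's test it is at most $Ch^{-2}\eta^{2-2s}E'$. The far part of the kernel vanishes unless $x$ or $y$ lies in $B_6$. Its derivative $\na_x\na_y$ is therefore bounded by $C\eta^{-\kappa}\varpi(x)\varpi(y)$. Integrating by parts in both variables and using \eqref{qL1}, we bound this part by $C\eta^{-\kappa}$.

Now take $\eta=(ch)^{1/(1-s)}$ with $c$ small. Young's inequality gives
\[
E(\rho)\le\cA\le\tfrac12E(\rho')+CK(\rho'-\rho)^{-\kappa}.
\]
The standard iteration lemma \cite[Ch.~V, Lemma 3.1]{Gia} yields $E(\delta/2)\le CK\Lambda^\kappa$. Hence $\cA\le CK\Lambda^\kappa$ for $\rho=\delta/4$ and $\rho'=\delta/2$. By \eqref{qL1} and Poincar\'e's inequality, $\|q(t)\|^2_{H^1(\Omega^{\delta/4})}$ obeys a bound of the same form. Since $\na(\chi q)=q\na\chi-\chi\psi w$ for $t\in[t_0,t_1]$, this proves (i).

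(ii) Let $I=[t_0,t_1]$ and $0<\eta\le\delta/32$. As $2s<1+s$, part (i) and \eqref{qL1} bound $\cL q$ in $L^2(I\times\Omega^{\delta/16})$ by $C(K\Lambda)^\kappa$. If $R_0=0$, testing the equation for $q$ with $\zeta(|x|/\eta)$ gives
\[
\iint_{I\times B_\eta}u^\beta\le C\eta^{d/2}(K\Lambda)^\kappa .
\]
In either case, take a cutoff $\phi(x)$ equal to $1$ on $\Omega^0\setminus B_\eta$ and supported in $\Omega^{\delta/16}\setminus B_{\eta/2}$, with $|\na\phi|\le C/\eta$. Near its support, Lemma \ref{radial} and (i) bound $q$ in $L^\infty(L^\infty)$, and $w$ and $v$ in $L^2(L^\infty)$, by $C(K\Lambda/\eta)^\kappa$. Apply \eqref{pair} to $Ju$ and $Jq$, with $\mathfrak m=J(uv)$ and $S=J(u^\beta)\ge(Ju)^\beta$. Absorb the term $\phi\,Ju\,\cL Jq$ by Young's inequality, and let the mollification radius tend to zero. We get $\int_I\int\phi u^{\beta+1}\le C(K\Lambda/\eta)^\kappa$. Therefore
\[
\int_I\!\int\phi u^\beta\le\Big(\int_I\!\int\phi u\Big)^{\frac1\beta}\Big(\int_I\!\int\phi u^{\beta+1}\Big)^{1-\frac1\beta}\le Cm^{1/\beta}(K\Lambda/\eta)^\kappa .
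\]
The choice $\eta=m^\theta\delta/32$, with $\theta$ small, concludes the proof.
\end{proof}

\subsection{The trap}
From now on $z=|x|-2$. Fix $\chi_0\in C_c^\infty(\frac12,\frac72)$ equal to $1$ on $[\frac34,\frac{13}4]$. For an odd integer $M\ge3$ and $0<\eps<1/10$, define
\[
g(x)=\frac{\eps}{1-M}\,\chi_0(|x|)\operatorname{Re}(z+i\eps)^{1-M},\qquad \Pi(t)=G_t*g .
\]
For $\eps\ll|z|\le5/4$, the velocity $-\pa_rg=-\eps\operatorname{Re}(z+i\eps)^{-M}$ points towards $z=0$ and has size about $\eps|z|^{-M}$. The oscillations in the core $|z|\lesssim\eps$ prevent the trap from being felt at a distance, as the next lemma shows.

\begin{lemma}\label{trap}
Let $j\le2$. The following bounds hold with $C=C(d,s,M)$. If $|x|\le6$, $t\le1$ and $\ell=|z|+\eps+t^{1/2s}$, then
\begin{equation}\label{T1}
|\na^j\Pi|\le C\eps\,\ell^{1-M-j},\qquad|\na^j\pa_t\Pi|\le C\eps\,\ell^{1-M-j-2s}.
\end{equation}
If $|x|\ge4$ or $t\ge1/2$, then
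\begin{equation}\label{T2}
|\na^j\Pi|\le C\eps\,(|x|+t^{1/2s})^{-d-j}.
\end{equation}
\end{lemma}

\begin{proof}
For $\eps\le\rho\le2$ let $g_\rho=\zeta(z/\rho)g$. The function $(z+i\eps)^{1-M}$ is a constant multiple of the $M$-th derivative of $(z+i\eps)\log((z+i\eps)/\rho)$, and the latter is $O(\rho)$ for $|z|\le2\rho$. So $M$ integrations by parts in the radial variable give, for smooth $\Phi$,
\begin{equation}\label{dual}
\Big|\int g_\rho\Phi\Big|\le C\eps\sum_{k=0}^M\rho^{1+k-M}\int_{\{|z|\le2\rho,\ |z|\le3/2\}}|\na^k\Phi| .
\end{equation}
For $\rho=2$ we have $g_\rho=g$, and \eqref{T2} follows from \eqref{dual} and \eqref{G1}.

To prove \eqref{T1}, fix $(t,x)$ and let $\rho=\ell/8$. Suppose first that $\rho>\eps$. Then $|\na^k(g-g_\rho)|\le C\eps\ell^{1-M-k}$ everywhere. So $G_t*(g-g_\rho)$ satisfies \eqref{T1}, by the maximum principle and the inequality $\|\cL f\|_\infty\le C\|f\|_\infty^{1-s}\|\na^2f\|_\infty^s$. On the set of integration in \eqref{dual} we have $|x-y|+t^{1/2s}\ge\ell/2$. By \eqref{G1}, the integrals of $|\na^kG_t(x-y)|$ and $|\na^k\pa_tG_t(x-y)|$ over this set are at most $C\ell^{-k}$ and $C\ell^{-k-2s}$. Hence $G_t*g_\rho$ also satisfies \eqref{T1}. If $\rho\le\eps$, then $g$ itself obeys the bounds that we used for $g-g_\rho$.
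\end{proof}

\section{Proof of the main theorem}\label{sec3}

We first define data with finitely many rings and traps. We then show that an admissible solution either avoids all the traps or, if the smallest ring is displaced and the traps are properly tuned, visits all of them. Finally we let the number of rings tend to infinity.

\subsection{The initial data}
Put $\gamma=d+2-2s$. Five parameters are fixed in the order $L,\alpha,M,\eps,n_0$. The numbers $L,\alpha\ge1$ depend only on $d,s,\beta$. The first is chosen in Lemma \ref{capture} and the second in \eqref{alpha}. Next, $M\ge2L$ is an odd integer with
\begin{equation}\label{M}
(\beta-1)M/8>\beta(\alpha+2)+5+3\gamma .
\end{equation}
Then $\eps$ is taken small, and finally $n_0$ is taken large. The exponents $\kappa,\theta$ depend on none of these parameters. The constants $C,c$ may depend on $L,\alpha,M$, but on nothing chosen later, so we can absorb them into a power of $\eps$. We set
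\[
\lambda=\eps^3,\quad m=\eps^\alpha,\quad\varrho=\eps^{L/M},\quad Q=\eps^{-5}\lambda^{-\gamma},\quad r_n=\lambda^n,\quad t_n=r_n^{2s}.
\]
Note that $\eps^{1/2}\le\varrho\ll1$.

By density, we may assume that the pair $(\bar u,\bar p)$ to be approximated is in $C_c^\infty$ and that $\bar u$ vanishes near the origin. After applying \eqref{scal} with $r$ small, we may also assume that
\[
\bar u=0\ \text{ in }B_{2/\lambda},\qquad|\na\bar p|+|\na^2\bar p|\le\eps/2 .
\]
Let $U$ and $U^*$ be smooth radial functions with values in $[0,1]$ and integral $m$, supported in $\{1\le|x|\le1+m\}$ and $\{2\le|x|\le2+m\}$ respectively. Define
\[
U_n=r_n^{\frac{2-4s}\beta}U(x/r_n),\qquad U_n^*=r_n^{\frac{2-4s}\beta}U^*(x/r_n),\qquad g_n=r_n^{2-2s}g(x/r_n).
\]
For $N\ge n_0$, $a=(a_{n_0},\dots,a_N)\in[0,1]^{N-n_0+1}$ and $\xi\in[0,1]$, our data are
\begin{equation}\label{data}
u_{in}=\bar u+\sum_{n=n_0}^{N-1}U_n+(1-\xi)U_N+\xi U_N^*,\qquad
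p_{in}=p_*+\sum_{n=n_0}^Na_ng_n ,
\end{equation}
where $p_*=\bar p+r_{n_0}^{1-s}\zeta(|x|)$. We set $a_n=0$ for $n<n_0$.

The norms of $(U_n,g_n)$ and $(U_n^*,g_n)$ in $\cX$ decay geometrically, because $d+2>4s$. So for $n_0$ large the data are as close to $(\bar u,\bar p)$ as we like, uniformly in $N,a,\xi$. For $n_0$ large we also have $p_{in}\ge0$ and $|\na p_*|+|\na^2p_*|\le\eps$. By \eqref{EI} and Lemma \ref{radial}, we can further arrange that every radial energy solution with such data satisfies
\begin{equation}\label{base}
\int_0^{t_{n_0}}\!\!\int_{\R^d}u^\beta\le m,\qquad\int_0^{t_{n_0}}\sup_{|x|\ge1}|v|\,dt\le1 .
\end{equation}

For $0\le n\le N$ define
\[
\cQ_n=[0,t_n]\times B_{5r_n},\qquad W_n=[0,t_n]\times\{||x|-2r_n|\le\varrho r_n\},
\]
\[
Z_n(\tau)=r_n^{-\gamma}\iint_{\cQ_n\cap\{t\le\tau\}}u^\beta,\qquad F_n=r_n^{-\gamma}\iint_{W_n}u^\beta,
\]
and set $\cQ_{N+1}=\emptyset$ and $Z_{N+1}=0$. The number $F_n$ measures the pressure produced in the $n$-th trap.

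To work \emph{in frame $n$} means to apply \eqref{scal} with $r=r_n$, keeping the same names for all functions and sets. Admissibility is preserved. In frame $n$ we have $\cQ_n=[0,1]\times B_5$ and $W_n=[0,1]\times\{|z|\le\varrho\}$, and $Z_n$ and $F_n$ are plain integrals of $u^\beta$. Moreover
\[
\mu_n:=\int_{B_5}u_{in}\le2m,\qquad\int_{B_6}u_{in}^\beta\le1 .
\]
In this frame write $P=a_n\Pi+P'$. Let $|x|\le6$, $t\le1$, $i\in\{1,2\}$ and $j\ge1$. By \eqref{T1}, trap $n-j$ contributes at most $C\eps\lambda^{j(i+2s-2)}$ to $|\na^iP'|$. By \eqref{T2}, trap $n+j$ contributes at most $C\eps\lambda^{j\gamma}(|x|+t^{1/2s})^{-d-i}$, provided that $|x|\ge4\lambda$ or $t\ge\lambda^{2s}/2$. The function $p_*$ contributes at most $\eps$. Summing, we get
\begin{equation}\label{Pprime}
|\na P'|+|\na^2P'|\le
\begin{cases}
C\eps&\text{if }|x|\ge1/2\text{ or }n=N,\\
C\lambda^{-2}&\text{if }|x|\ge4\lambda\text{ or }t\ge\lambda^{2s}/2 .
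\end{cases}
\end{equation}

\subsection{Estimates outside the traps}
In this subsection and the next three, $(u,p)$ is an admissible solution with data \eqref{data} and $\xi\in\{0,1\}$. We consider a time $0<\tau\le t_{n_0}$ such that
\begin{equation}\label{Hyp}
Z_n(\tau)\le3Q\qquad\text{for }0\le n\le N .
\end{equation}
In frame $n$, time is restricted to $[0,\tau_n]$, where $\tau_n=\min\{1,\tau/t_n\}$.

Let $k<n$. In frame $n$, the points of $\cQ_k\setminus\cQ_{k+1}$ with $t\le1$ satisfy $\varpi\le\lambda^{(n-k-1)(d+2s)}$. Passing from frame $k$ to frame $n$ multiplies integrals of $u^\beta$ by $\lambda^{-(n-k)\gamma}$. Using \eqref{base} outside $\cQ_0$, we obtain for every set $\Sigma\subset[0,\tau_n]\times\R^d$
\begin{equation}\label{sum}
\iint_\Sigma u^\beta\varpi\le m+y_n+\lambda^{-d-2s}\sum_{k=0}^{n-1}\lambda^{(n-k)(4s-2)}y_k .
\end{equation}
Here $y_n=\iint_{\Sigma\cap\cQ_n}u^\beta$, and for $k<n$, $y_k$ is the integral of $u^\beta$ over $\Sigma\cap(\cQ_k\setminus\cQ_{k+1})$ computed in frame $k$. The geometric series converges because $s>1/2$. By \eqref{Hyp}, Proposition \ref{interior} therefore applies in every frame with $\Lambda=\eps^{-\kappa}$. We take $\kappa$ so large that $\delta=1/\Lambda\le\lambda^2/2$.

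We shall prove the following statement by induction on $n$.
\begin{itemize}
\item[$(S_n)$] In frame $n$, $\int_{B_{0.9/\lambda}}u(t)\le\mu_n$ for $t\le\tau_n$. If $n\ge1$, then $u=0$ in $W_{n-1}$ during the same time interval.
\end{itemize}
Statement $(S_0)$ follows from \eqref{base} and Lemma \ref{barrier}, applied with $R(t)=1/\lambda-\int_0^t\sup_{|x|\ge1}|v|$.

In frame $n$ we split $q=q^I+q^W+q^R$, according to whether the source point in \eqref{duh} lies in $\cQ_{n+1}$, in $W_n$, or elsewhere.

\begin{lemma}\label{tame}
Assume \eqref{Hyp} and $(S_0),\dots,(S_n)$. Then the following hold in frame $n$, for $t\le\tau_n$.
\begin{enumerate}
\item[(a)] The integral of $u^\beta$ over $\cQ_n\setminus(\cQ_{n+1}\cup W_n)$ is at most $\eps^{-\kappa L}m^\theta$. If $a_n=0$, so is its integral over $W_n$.
\item[(b)] The function $h(t)=\sup_{3/4\le|x|\le2-2\varrho}|\na q^R(t,x)|$ satisfies $\int_0^{\tau_n}h\le\eps^{-\kappa L}m^\theta$.
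\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n<N$ the set is covered by the boxes
\[
[0,\tau_n]\times\{5\lambda\le|x|\le2-\varrho\},\qquad[0,\tau_n]\times\{2+\varrho\le|x|\le5\},\qquad[\lambda^{2s},\tau_n]\times\overline{B_{5\lambda}}.
\]
We omit the third box if $\tau_n\le\lambda^{2s}$. For $n=N$ we omit it and replace $5\lambda$ by $0$ in the first. By \eqref{T1} and \eqref{Pprime}, we can take $K=C(\varrho^{-M}+\lambda^{-2})\le\eps^{-\kappa L}$ for each box. If $a_n=0$, we can do the same for $W_n$. The mass in $B_6$ is at most $2m$ by $(S_n)$. Now apply Proposition \ref{interior}(ii).

(b) For $k<n$, the set $W_k$ contains no fluid at the times considered, by $(S_{k+1})$. Hence \eqref{sum}, part (a) in the frames $k\le n$, and \eqref{G3} give
\[
\int q^R(t)\varpi\le\eps^{-\kappa L}m^\theta .
\]
Apply Proposition \ref{interior}(i) to $[0,\tau_n]\times\{3/4\le|x|\le2-2\varrho\}$. It bounds $\chi q$ in $L^2(H^{1+s})$ by $\eps^{-\kappa L}$. The sources of $q^I$ and $q^W$ are at distance at least $\varrho/2$ from the support of $\chi$, and their total integral is at most $3Q$. So \eqref{G1} bounds $\chi(q^I+q^W)$ in $L^\infty(H^2)$ by $\eps^{-\kappa}$. Thus $\|\chi q^R\|_{L^2(H^{1+s})}\le\eps^{-\kappa L}$. Lemma \ref{radial} and the Gagliardo--Nirenberg inequality give
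\[
h(t)\le C\|\chi q^R(t)\|_{L^1}^\theta\|\chi q^R(t)\|_{H^{1+s}}^{1-\theta},
\]
and (b) follows by integration.
\end{proof}

We now fix $\alpha$, in terms of $L$, so large that the bounds in Lemma \ref{tame} satisfy
\begin{equation}\label{alpha}
m+\eps^{-\kappa L}m^\theta\le\eps^{3L+2}.
\end{equation}

\subsection{Following a ring}
In frame $n$, let $X$ solve
\[
\dot X=b(t,X),\qquad X(0)=1,\qquad\text{where }b=-\pa_r(P+q^I).
\]
The sources of $q^I$ lie in $B_{5\lambda}$, and their total integral is $\lambda^\gamma Z_{n+1}(\tau)\le3\eps^{-5}$. By \eqref{G1},
\begin{equation}\label{push}
|\na q^I|+|\na^2q^I|\le C\lambda^\gamma Z_{n+1}(\tau)\,t\qquad\text{for }|x|\ge3/4 .
\end{equation}
The next lemma says that ring $n$ moves like the point $X$ until it approaches its trap.

\begin{lemma}\label{track}
Assume \eqref{Hyp} and $(S_0),\dots,(S_n)$, and let $n<N$ or $\xi=0$. Suppose that $t_*\le\tau_n$ and
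\begin{equation}\label{trackH}
0.95\le X\le2-4\varrho\ \text{ on }[0,t_*],\qquad\exp\int_0^{t_*}\sup_{|r-X(t)|\le\eps}|\pa_rb|\,dt\le\eps^{-3L}.
\end{equation}
Then for $t\le t_*$ we have $u=0$ in $W_n$, and
\[
\int_{B_{X(t)-\eps}}u(t)\le\int_{B_1}u_{in},\qquad\int_{B_{X(t)+\eps}}u(t)\ge\mu_n .
\]
\end{lemma}

\begin{proof}
The function $k(t)=\sup_{|x|\le2-2\varrho}|\na q^W(t,x)|$ is bounded, and $|v-b|\le h+k$ for $3/4\le r\le2-2\varrho$. Let $R_\pm$ solve
\[
\dot R_\pm=b(t,R_\pm)\pm(h+k),\qquad R_-(0)=1,\quad R_+(0)=1+m .
\]
Let $[0,t']$ be the largest subinterval of $[0,t_*]$ on which $|R_\pm-X|\le\eps$. On this interval Lemma \ref{barrier} shows that the mass in $B_{R_-}$ is at most $\int_{B_1}u_{in}$, and that the mass in $B_{R_+}$ is at least $\mu_n$. By $(S_n)$, there is then no fluid in $\{R_+\le|x|\le0.9/\lambda\}$. In particular there is none in $W_n$, so $k=0$ on $[0,t']$. Gronwall's lemma and \eqref{alpha} now give
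\[
|R_\pm-X|\le\eps^{-3L}\Big(m+\int_0^{\tau_n} h\Big)\le\eps^2\qquad\text{on }[0,t'].
\]
Hence $t'=t_*$.
\end{proof}

By \eqref{T1}, \eqref{Pprime} and \eqref{push},
\begin{equation}\label{bhome}
|b|+|\pa_rb|\le C\eps+C\lambda^\gamma Z_{n+1}(\tau)\,t\qquad\text{for }3/4\le r\le5/4 .
\end{equation}
Let $n<N$ and $t_*=\min\{\lambda^{2s},\tau_n\}$. Since $t_*\le\eps^3$, the integral of the right side of \eqref{bhome} over $[0,t_*]$ is at most $C\eps$. So \eqref{trackH} holds, with $|X-1|\le C\eps$. Rewritten in frame $n+1$, the conclusion of Lemma \ref{track} implies $(S_{n+1})$. This completes the induction: \emph{under \eqref{Hyp}, the statement $(S_n)$ holds for all $0\le n\le N$.}

\subsection{A ring in a trap}
In frame $n$, write $z+i\eps=|z+i\eps|e^{i\varphi}$ with $\varphi\in(0,\pi)$, and define $\omega$ and $f$ by
\[
\omega(z)=|z+i\eps|^{-M},\qquad-\pa_r\Pi=-\eps\,\omega(z)f(t,z).
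\]
For $|z|\le5/4$ we have $f(0,z)=\cos M\varphi$. By \eqref{T1}, for $t\le2\eps^2$ and such $z$,
\begin{equation}\label{f}
|f-\cos M\varphi|+|z+i\eps|\,|\pa_z(f-\cos M\varphi)|\le C\eps^{2-2s},\qquad|\pa_tf|\le C\eps^{-2}.
\end{equation}
Thus the trap is almost frozen during this time.

\begin{lemma}\label{capture}
Assume \eqref{Hyp} with $\tau=t_{n_0}$. Let $n\ge n_0$ and $a_n=1$. Suppose that in frame $n$ the set $\{|z|\le5\varrho\}$ contains mass at least $m$ at some time $t_*\le\eps^2$. Then $F_n>Q$.
\end{lemma}

\begin{proof}
In this proof $t\le2\eps^2$. Recall that the mass in $B_6$ is at most $2m$, and note that $\omega\ge c\eps^{-L}$ for $|z|\le10\varrho$.

\emph{Step 1: the velocity.} Cover $\{|z|\le1/4\}$ by $D_0=\{|z|\le\eps\}$ and the sets $D_k=\{2^{k-1}\eps\le|z|\le2^k\eps\}$, of which there are $O(|\log\eps|)$. By \eqref{T1} and \eqref{Pprime}, Proposition \ref{interior}(i) applies to each component of $D_k$ with $K_k=C(2^k\eps)^{-M}$. This number is comparable to $\omega$ on $D_k$. With Lemma \ref{radial} we get $\|w\|_{L^{4s}(L^\infty(D_k))}\le\eps^{-\kappa}K_k^{1/2}$. Put $h_1(t)=C+C\sum_kK_k^{-1/2}\|w(t)\|_{L^\infty(D_k)}$. Using \eqref{Pprime} once more, we find
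\begin{equation}\label{vel}
|v+\eps\omega f|\le h_1(t)\,\omega^{1/2}\quad\text{for }|z|\le1/4,\qquad\|h_1\|_{L^{4s}(0,2\eps^2)}\le\eps^{-\kappa}.
\end{equation}

\emph{Step 2: the fluid cannot leave.} Let $\phi=\zeta(z/5\varrho)$. On the support of $\pa_r\phi$ we have $f\operatorname{sign}z\ge1/2$, by \eqref{f} and because $M$ is odd. Using $(A-B)_+\le A^{4s}B^{1-4s}$ for $A,B>0$, we obtain
\[
\frac d{dt}\int u\phi\ge-\int u|\pa_r\phi|\Big(h_1\omega^{1/2}-\frac\eps2\omega\Big)_+\ge-m\,\eps^{L(2s-1)-\kappa}\,h_1^{4s}.
\]
The total loss is at most $m\eps^{L(2s-1)-\kappa}$. If $L$ is large enough, it follows that
\begin{equation}\label{stay}
\int_{|z|\le10\varrho}u(t)\ge\frac m2\qquad\text{for }\eps^2\le t\le2\eps^2 .
\end{equation}

\emph{Step 3: the fluid concentrates.} Test the continuity equation with
\[
\Phi(t,x)=\int_z^\infty\zeta(8z')f(t,z')\,\omega(z')^{-1/2}dz' .
\]
We have $|\Phi|\le C$ and $|\pa_t\Phi|\le C\eps^{-2}$. By \eqref{vel}, $v\,\pa_r\Phi\ge\eps\zeta(8z)f^2\omega^{1/2}-Ch_1$. Therefore
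\begin{equation}\label{virial}
\int_0^{2\eps^2}\!\!\int_{|z|\le10\varrho}u\,f^2\omega^{1/2}\le m\,\eps^{-\kappa}.
\end{equation}
Let $\Sigma$ be the part of $[\eps^2,2\eps^2]\times\{|z|\le10\varrho\}$ where $|f|\le\eps^{M/8}$.

By \eqref{f}, there is $C_0=C_0(M)$ such that $|f|\ge1/2$ for $|z|\ge C_0\eps$. As a function of $z/\eps\in[-C_0,C_0]$, $f$ is close in $C^1$ to the fixed function $\cos M\varphi$, whose zeros are simple. Hence $\Sigma\subset W_n$ and $|\Sigma|\le C\eps^{M/8}$. In the rest of $[\eps^2,2\eps^2]\times\{|z|\le10\varrho\}$ we have
\[
f^2\omega^{1/2}\ge c\min\{\eps^{-L/2},\eps^{-M/4}\}=c\,\eps^{-L/2}.
\]
By \eqref{virial}, the integral of $u$ over that region is at most $m\eps^{L/2-\kappa}$.

We fix $L$ so large that \eqref{stay} holds and this last quantity is at most $m\eps^2/4$. This is legitimate, because the exponents $\kappa$ above depend only on $d,s,\beta$. Then $\iint_\Sigma u\ge m\eps^2/4$. H\"older's inequality and \eqref{M} give
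\[
F_n\ge\Big(\frac{m\eps^2}4\Big)^\beta|\Sigma|^{1-\beta}\ge c\,\eps^{\beta(\alpha+2)-(\beta-1)M/8}>Q .\qedhere
\]
\end{proof}

\subsection{The two regimes}

\begin{prop}\label{quiet}
Let $\xi=0$ and let $a$ be arbitrary. Then every admissible solution has $F_n=0$ for $n_0\le n\le N$.
\end{prop}

\begin{proof}
The finitely many functions $Z_n$ are continuous and vanish at $\tau=0$. Suppose that $Z_n(\tau)\le1$ for all $n$, so that \eqref{Hyp} holds. The right side of \eqref{bhome} is then at most $C\eps$ on all of $[0,\tau_n]$. So Lemma \ref{track} applies with $t_*=\tau_n$, and $u=0$ in $W_n$ up to time $\tau$. Lemma \ref{tame}(a) then gives $Z_n(\tau)\le\lambda^\gamma+\eps\le1/2$. By continuity, the argument applies up to $\tau=t_{n_0}$.
\end{proof}

\begin{prop}\label{fire}
Let $\xi=1$. Suppose that an admissible solution satisfies, for $n_0\le n\le N$,
\begin{equation}\label{compl}
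a_n>0\ \Longrightarrow\ F_n\le Q,\qquad\qquad a_n<1\ \Longrightarrow\ F_n\ge Q .
\end{equation}
Then $F_n=Q$ for $n_0\le n\le N$.
\end{prop}

\begin{proof}
Suppose that \eqref{Hyp} holds at time $\tau$. The contribution of $W_n$ to $Z_n(\tau)$ is at most $Q$ if $a_n>0$, by \eqref{compl}. It is at most $1$ if $a_n=0$, by Lemma \ref{tame}(a). Thus
\[
Z_n(\tau)\le Q+3\lambda^\gamma Q+1\le2Q .
\]
By continuity, \eqref{Hyp} holds with $\tau=t_{n_0}$. The same argument shows that $F_n\le Q$ for $n_0\le n\le N$.

Assume that $F_n<Q$ for some $n$ in this range, and take the largest such $n$. By \eqref{compl}, $a_n=1$. If $n=N$, then Lemma \ref{capture} applies with $t_*=0$ and gives a contradiction.

Now let $n<N$. Then $F_{n+1}=Q$. So in frame $n$ the sources of $q^I$, which lie in $[0,\lambda^{2s}]\times B_{5\lambda}$, have total integral between $\eps^{-5}$ and $3\eps^{-5}$. For $3/4\le r\le2$, \eqref{G2} gives
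\[
-\pa_rq^I\ge0\quad\text{for all }t,\qquad-\pa_rq^I\ge c\,\eps^{-5}t\quad\text{for }2\eps^3\le t\le\eps^2 .
\]
For $t\le\eps^2$ and $0.9\le r\le2-3\varrho$, \eqref{f} and $\eps/\varrho\ll1$ give
\[
-\pa_r\Pi\ge\tfrac34\,\eps(2-r)^{-M},\qquad|\pa_r^2\Pi|\le\tfrac54M\eps(2-r)^{-M-1}.
\]
Together with \eqref{Pprime}, these bounds show that $X$ stays above $0.95$ and reaches $2-4\varrho$ at a first time $t_*\le C\eps^{5/2}\le\eps^2$. They also show that $\frac34\eps(2-X)^{-M}\le\dot X+C\eps$ on $[0,t_*]$. Hence, by \eqref{push},
\[
\sup_{|r-X|\le\eps}|\pa_rb|\le2M\,\frac{\dot X+C\eps}{2-X}+C\eps+C\eps^{-5}t .
\]
The integral of the right side over $[0,t_*]$ is at most $2M\log(1/\varrho)+C=2L\log(1/\eps)+C$. So \eqref{trackH} holds. By Lemma \ref{track}, at time $t_*$ the mass between the radii $X(t_*)-\eps$ and $X(t_*)+\eps$ is at least $\mu_n-\int_{B_1}u_{in}=m$. This region lies in $\{|z|\le5\varrho\}$. Lemma \ref{capture} gives $F_n>Q$, a contradiction.
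\end{proof}

\subsection{The limit $\nu\to0$}
Fix $N$. Let $F_n^{N,\nu}(a,\xi)$ be the value of $F_n$ for the solution of \eqref{reg} with data \eqref{data}. It is continuous in $(a,\xi)$. Let $\pi$ be the nearest-point projection of $\R$ onto $[0,1]$. By Brouwer's theorem, the map
\[
a\mapsto\Big(\pi\big(a_n+Q-F_n^{N,\nu}(a,1)\big)\Big)_{n=n_0}^N
\]
has a fixed point $a^\nu$ in the unit cube. At a fixed point, $F_n>Q$ forces $a_n=0$ and $F_n<Q$ forces $a_n=1$. This is \eqref{compl}.

Let $\nu\to0$ along a sequence for which $a^\nu$ converges. By Proposition \ref{compact}, along a subsequence the solutions with $\xi=0$ and with $\xi=1$ converge to admissible solutions, and the numbers $F_n$ converge with them. Condition \eqref{compl} passes to the limit. So Propositions \ref{quiet} and \ref{fire} apply. We conclude that there are $\nu_N\le1/N$ and a vector $a^N$ in the unit cube such that
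\begin{equation}\label{ends}
F_n^{N,\nu_N}(a^N,0)\le\frac1N,\qquad\big|F_n^{N,\nu_N}(a^N,1)-Q\big|\le\frac1N\qquad\text{for }n_0\le n\le N .
\end{equation}

\subsection{The limit $N\to\infty$}
By a diagonal argument, there is a subsequence along which $a_n^N\to a_n$ for every $n$. The data \eqref{data} with $a=a^N$ then converge in $\cX$, uniformly in $\xi$, to
\[
u_{in}=\bar u+\sum_{n\ge n_0}U_n,\qquad p_{in}=p_*+\sum_{n\ge n_0}a_ng_n .
\]
This datum does not depend on $\xi$. It is nonnegative, radial, compactly supported and smooth outside the origin, and it is as close to $(\bar u,\bar p)$ as we wish.

Apply Proposition \ref{compact} with $\xi=0$ and with $\xi=1$. By \eqref{ends} we obtain two energy solutions with this datum. For the first, $u=0$ in every $W_n$ with $n\ge n_0$. For the second, $F_n=Q$ for every $n\ge n_0$.

To obtain a continuum, fix $T>0$ and choose $n\ge n_0$ with $t_n\le T$. Let $0<y<Q$. By \eqref{ends} and the intermediate value theorem, for large $N$ there is $\xi_N$ with $F_n^{N,\nu_N}(a^N,\xi_N)=y$. Proposition \ref{compact} gives an energy solution with the same datum and with $F_n=y$. Since $W_n\subset\{t\le T\}$, different values of $y$ give solutions that differ on $(0,T)$. All of them satisfy \eqref{LEI} with $P=0$.

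Finally, let $d=2$ and $s\beta>1$. Apply \eqref{pair} to $Ju$ and $Jp$ with $\phi=1$. The boundary terms are bounded, because $u\in L^\infty(L^\beta)$ and $p\in L^\infty(L^{\beta/(\beta-1)})$. The flux term is at most
\[
\|u\|_{L^\infty(L^{1/s})}\|\na p\|_{L^2(L^{2/(1-s)})}^2,
\]
which is finite because $1<1/s<\beta$. The term $\iint Ju\,\cL Jp$ is absorbed, using $\cL p\in L^2(L^2)$ and $(Ju)^2\le Ju+(Ju)^{\beta+1}$. Letting the mollification radius tend to zero, we get $u\in L^{\beta+1}((0,T)\times\R^2)$. The equations then give
\[
\pa_tu\in L^{\beta+1}\big(0,T;W^{-1,\frac{2(\beta+1)}{\beta+3}}\big),\qquad\pa_tp\in L^{\frac{\beta+1}\beta}\big(0,T;(L^2\cap L^{\beta+1})'\big).
\]
The weak formulation and the initial conditions of \cite[Theorem 1]{CGZ} follow by density, and mass conservation was noted in the Introduction. The proof of Theorem \ref{main} is complete. \qed

\end{document}
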